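\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\CPbar}{\overline{\mathbf{CP}}{}^2}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Corks and plugs without gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Akbulut and Yasui that $W_n$ and $\overline{W}_n$
are corks and that $W_{m,n}$ is a plug. Seiberg--Witten theory is replaced by
a short induction on the number of strands of a cable in Khovanov homology.
The plug case is obtained from the cork case by a symmetry.
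\end{abstract}
\maketitle

\section{Introduction}

The $4$-manifolds $W_n$, $\overline{W}_n$ and $W_{m,n}$, described in
Section~\ref{sec:corks}, carry natural boundary involutions $f_n$, $\bar f_n$
and $f_{m,n}$. The manifold $W_1$ is Akbulut's cork \cite{A1}, and the
$\overline{W}_n$ are the positrons of Akbulut and Matveyev \cite{AM2}. Our
subject is the following result.

\begin{theorem}[Akbulut--Yasui {\cite[Theorem 2.5]{AY1}}]\label{th:main}
$(1)$ $(W_n,f_n)$ and $(\overline{W}_n,\bar f_n)$ are corks for every
$n\geq 1$.\\
$(2)$ $(W_{m,n},f_{m,n})$ is a plug for every $m\geq 1$ and $n\geq 2$.
\end{theorem}

The difficulty is to exclude a smooth sphere from a handlebody. The proof in
\cite{AY1}, following \cite{AM1}, does this by quoting deep results: a Stein
domain embeds in a closed minimal symplectic manifold \cite{LM}, and by
Seiberg--Witten theory such a manifold has no smooth $(-1)$-sphere. For plugs
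it also uses Boyer's classification \cite{B}. The proofs for various corks in
\cite{AK,DHM} use Floer homology instead.

Ren and Willis \cite{RW} discovered that Khovanov homology can exclude such
spheres. They showed that no sphere generates the second homology of the
$(-1)$-trace of a nontrivial positive knot, which is enough for $W_1$. The
shortest proof of this known to us, and the work closest to ours, is Nahm's
\cite{N2} (see also \cite{N1}). It removes crossings one at a time, in
Sto\v{s}i\'c's manner \cite{S}, by an induction over a four-parameter family of
braided cables. At each step one has to identify a link, estimate a grading
shift and compare dimensions.

We keep the strategy of \cite{RW,N2}: a sphere gives a planar surface bounded
by a cable, and the cable is studied through saddle maps in its extreme
homological degree. What is new is that we resolve all the crossings of the
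framing twists at once. Every resolution but one is then a thinner cable of
the same framed knot, together with trivial circles, so no auxiliary links or
dimension counts are needed. Applied twice, this observation also handles the
non-positive diagrams that arise from $W_n$ and $\overline{W}_n$. For the plugs
we build a manifold in which the plug twist equals two cork twists.

Apart from Kirby calculus, we quote three things: Eliashberg's criterion, only
to see that the manifolds are Stein; Freedman's theorem, only for contractible
manifolds; and the basic properties of Khovanov homology and its deformation
that underlie Rasmussen's invariant. Section~\ref{sec:corks} reduces
Theorem~\ref{th:main} to Proposition~\ref{prop:sphere}.
Section~\ref{sec:cables} proves that proposition, and
Section~\ref{sec:remarks} comments on its scope.

\section{Corks and plugs}\label{sec:corks}

\begin{definition}[\cite{AY1}]
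Let $\tau$ be an involution of the boundary of a compact Stein $4$-manifold
$W$. If $W\subset X$, then \emph{twisting} $X$ along $W$ means cutting $W$ out
and gluing it back by $\tau$. The pair $(W,\tau)$ is a \emph{cork} if $\tau$
extends over $W$ as a homeomorphism but not as a diffeomorphism. It is a
\emph{plug} if $\tau$ does not extend as a homeomorphism, and some smooth
$X\supset W$ is homeomorphic but not diffeomorphic to its twist.
\end{definition}

In \cite{AY1} the manifolds are given by pictures. We work with the following
description in words. There is one $1$-handle, with dotted circle $a$. The
$2$-handles are given by a Legendrian front whose left and right ends are joined
over the $1$-handle, so that the front is a diagram in an annulus with axis $a$.
The fronts are words in the two pieces of Figure~\ref{fig}, which involve the
strands $i$ and $i+1$ and leave the other strands horizontal.

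\begin{figure}[ht]
\begin{tikzpicture}[thick,scale=0.9]
\draw (0,1) to[out=0,in=180] (2,0);
\draw (0,0) to[out=0,in=180] (2,1);
\node at (1,-0.5) {$\sigma_i$};
\begin{scope}[xshift=4cm]
\draw (0,1) to[out=0,in=180] (1.5,0.5);
\draw (0,0) to[out=0,in=180] (1.5,0.5);
\draw (0.5,0.5) to[out=0,in=180] (2,1);
\draw (0.5,0.5) to[out=0,in=180] (2,0);
\node at (1,-0.5) {$\kappa_i$};
\end{scope}
\end{tikzpicture}
\caption{A crossing and a clasp. The strand of smaller slope is in front.}
\label{fig}
\end{figure}

\begin{definition}
The manifolds $W_n$ and $\overline{W}_n$ have one $0$-framed $2$-handle $b$,
given on $2n+1$ strands by
\[
\sigma_1\cdots\sigma_n\,\kappa_{n+1}\,\sigma_{n+2}\cdots\sigma_{2n}
\qquad\text{and}\qquad \kappa_1\kappa_2\cdots\kappa_{2n}
\]
respectively. (The second is a Whitehead multiple in the sense of \cite{AM2}.)
The manifold $W_{m,n}$ has two $2$-handles, given on $n+1$ strands by
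$\sigma_1\cdots\sigma_{n-1}\sigma_n^2$. The first $n$ strands form the
$0$-framed handle $b$, and the last forms the $(-m)$-framed handle $c$.

Each link has a symmetry of order two which exchanges $a$ and $b$ and preserves
$c$. It induces the involution $f=f_n$, $\bar f_n$ or $f_{m,n}$. Let $\mu$ be an
oriented meridian of $a$, and let $\nu=f(\mu)$, a meridian of $b$. We only use
that $f$ exchanges $\mu$ and $\nu$ together with their $0$-framings.
\end{definition}

We write $W\cup\gamma^{p}$ for $W$ with a $p$-framed $2$-handle attached along
$\gamma$.

\begin{remark}\label{rem:facts}
The following facts are read off from the diagrams.

(1) For $W_n$ and $\overline{W}_n$, the strands $i$ and $i+1$ of $b$ are
parallel at $\sigma_i$ and antiparallel at $\kappa_i$. So all crossings are
positive, $b$ winds once around the annulus, and the manifold is contractible.
Let $r$ be the number of crossings and $g$ the number of clasps. Then
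$r-g=2n$. The oriented resolution consists of $2n+1$ essential circles and $g$
inessential ones.

(2) For $W_{m,n}$, the braid rotates $n$ points by $2\pi/n$ about a central
point. So $a\cup c$ is a Hopf link, $b$ lies on the torus between $a$ and $c$,
$\mathrm{lk}(a,b)=n$, and $\mathrm{lk}(a,c)=\mathrm{lk}(b,c)=1$. Since $c$
cancels $a$, the manifold is homotopy equivalent to $S^2$.

(3) By Eliashberg's criterion \cite{E,G}, a handlebody given by such a front is
Stein if each framing is less than $tb$, the writhe minus the number of left
cusps. In (1), $tb(b)=r-g=2n$. In (2), $tb(b)=n-1$ and $tb(c)=0$. Hence all the
manifolds in Theorem~\ref{th:main} are Stein.

(4) Let $C$ be $W_n$ or $\overline{W}_n$, and let $U$ be the $(-1)$-framed
unknot. In $C\cup\mu^{-1}$, slide all strands of $b$ over $\mu$ and cancel $\mu$
with $a$ (see \cite[\S5.4]{GS}). The result is $B^4$ with one $(-1)$-framed
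$2$-handle. Its attaching knot $K$ is the front of $b$ drawn on the framing
annulus of $U$.
\end{remark}

Here is the smooth obstruction, to be proved in Section~\ref{sec:cables}.

\begin{proposition}\label{prop:sphere}
Let $C$ be $W_n$ or $\overline{W}_n$ with $n\geq1$, and let $t\geq 0$. If
$S\subset (C\cup\mu^{-1})\#\,t\CPbar$ is a smoothly embedded sphere of square
$-1$ or $-2$, then the component of $[S]$ in
$H_2(C\cup\mu^{-1})\cong\mathbf{Z}$ is zero.
\end{proposition}

Theorem~\ref{th:main} is the combination of Remark~\ref{rem:facts}(3) with the
next two lemmas, in which $m$ and $n$ range as in the theorem.

\begin{lemma}\label{lem:top}
$(1)$ $f_n$ and $\bar f_n$ extend to homeomorphisms.\\
$(2)$ $f_{m,n}$ does not extend to a homeomorphism.
\end{lemma}

\begin{proof}
(1) By Freedman's theorem \cite{F,FQ}, every homeomorphism of the boundary of a
compact contractible $4$-manifold extends over the manifold.

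(2) Put $P=W_{m,n}$. A homeomorphism of $P$ acts by $\pm1$ on
$H_2(P,\partial P)\cong\mathbf{Z}$, hence also on its quotient
$H_1(\partial P)$. This group is generated by the meridians $\mu,\nu,\gamma$ of
$a,b,c$. With suitable orientations the relations are
\[
n\nu+\gamma=0,\qquad n\mu+\gamma=0,\qquad \mu+\nu-m\gamma=0 .
\]
So $\nu$ has order $n(mn+2)$ and $\mu=-(mn+1)\nu$. Since
$1<mn+1<n(mn+2)-1$, we have $\mu\neq\pm\nu$. But $f_{m,n}$ exchanges these two
curves.
\end{proof}

\begin{lemma}\label{lem:smooth}
$(1)$ $f_n$ and $\bar f_n$ do not extend to diffeomorphisms.\\
$(2)$ Some compact simply connected $X\supset W_{m,n}$ is homeomorphic but not
diffeomorphic to its twist along $W_{m,n}$.
\end{lemma}

\begin{proof}
(1) This reduction is that of \cite{A2,AM1}. The curve $\nu$ bounds the cocore
of $b$. If $f$ extended smoothly, $\mu$ would also bound a smooth disk in $C$.
Capping it with the core of the new handle would give a $(-1)$-sphere generating
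$H_2(C\cup\mu^{-1})$, contrary to Proposition~\ref{prop:sphere}.

(2) Let $P=W_{m,n}$, with its curves $\mu,\nu$. Let $C_1,C_2$ be copies of
$W_1$, with curves $\mu_i,\nu_i\subset\partial C_i$. Taking the boundary sums at
points of the curves concerned, put
\begin{align*}
X&=(C_1\natural P\natural C_2)\cup(\mu_1\#\mu)^{-2}\cup(\nu\#\nu_2)^{-2},\\
X'&=(C_1\natural P\natural C_2)\cup(\nu_1\#\mu)^{-2}\cup(\nu\#\mu_2)^{-2}.
\end{align*}
Twisting $X$ along $P$ exchanges $\mu$ and $\nu$. After renumbering $C_1$ and
$C_2$, the result is $X'$. Twisting $X$ along both $C_1$ and $C_2$ also gives
$X'$. So $X$ and $X'$ are homeomorphic by Lemma~\ref{lem:top}(1).

The curves $\nu$ and $\nu_2$ bound cocores, so $X$ contains a sphere of square
$-2$. We show that $X'$ has no sphere of square $\pm2$. Consider
\[
(C_1\cup\nu_1^{0})\ \natural\ (P\cup\mu^{-2}\cup\nu^{-1})\ \natural\
(C_2\cup\mu_2^{-1}).
\]
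Sliding $\mu$ over $\nu_1$ and $\nu$ over $\mu_2$ exhibits $X'$ as a
subhandlebody of this manifold.

In the first summand, slides over $\nu_1$ change self-crossings of $b$ at will.
So $b$ can be made to cancel $a$, which leaves $S^2\times B^2\subset B^4$.

To the second summand attach $m$ meridians of $c$ with framing $-1$, and blow
them down. Now $c$ is $0$-framed; cancel it with $a$. The new $S^3$ is the
$(0,0)$-surgery on the Hopf link $a\cup c$. It has the same Heegaard torus, with
the meridians of the two solid tori exchanged. The curve $\mu$ is a core of one
solid torus. The curve $b$ meets the meridian of the other once, so it is
isotopic to the other core. Thus $\mu,b,\nu$ form a linear chain of unknots,
with framings $(\mu-c)^2=-2$, $(b-nc)^2=-2n$ and $-1$. After we attach one
$(-1)$-framed meridian to $\mu$ and $2n-3$ of them to $b$, the chain blows down
completely. So the second summand embeds in $B^4\#\,t\CPbar$ for some $t$.

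Therefore $X'\subset(C_2\cup\mu_2^{-1})\#\,t\CPbar$, and in particular $X'$ has
no class of positive square. Suppose $S\subset X'$ is a sphere of square $-2$.
By Proposition~\ref{prop:sphere}, the handle on $\nu\#\mu_2$ has coefficient
zero in $[S]$. Since the $C_i$ are contractible, we may compute the square of
$[S]$ in $P\cup\mu^{-2}$, where $[S]=p(b-nc)+q(\mu-c)$. This gives
\[
2=-[S]^2=m(np+q)^2+(2n-1)p^2+(p+q)^2+q^2 .
\]
The right side is at least $3$ if $p\neq0$, and equals $(m+2)q^2$ if $p=0$.
Both cases are impossible.
\end{proof}

\begin{remark}
Running a $2$-handle through a cork is an idea of \cite{AY2}, and an example of a
plug twist that equals a cork twist appears in \cite[Remark 5.3]{AY1}. The
treatment of the first summand is Mazur's trick \cite{M}.
\end{remark}

\section{Khovanov homology and cables}\label{sec:cables}

We first recall Khovanov homology \cite{Kh} and Bar-Natan's deformation of it
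\cite{BN}, over $\mathbf{F}=\mathbf{Z}/2$. Let $A=\mathbf{F}[x]/(x^2+x)$, with
$\Delta(1)=1\otimes x+x\otimes1+1\otimes1$ and $\Delta(x)=x\otimes x$. For a
diagram $D$ with $\ell$ crossings, the cube of resolutions gives a complex
generated by the resolutions $v\in\{0,1\}^\ell$ with each circle labelled $1$ or
$x$. We grade it by
\[
h=|v|-\ell/2,\qquad \delta=\#\{\text{labels }1\}-\#\{\text{labels }x\}.
\]
The differential is $d_0+d_1$. Both terms raise $h$ by one, $d_0$ lowers
$\delta$ by one, and $d_1$ raises $\delta$ by one. Let $\Kh^{h,\delta}(D)$ be the
homology of $d_0$, and $\BN^h(D)$ that of $d_0+d_1$. For $0\neq z\in\BN^h(D)$,
let $\delta(z)$ be the largest $p$ such that $z$ has a representative all of
whose terms have $\delta\geq p$.

If $D$ is oriented and has writhe $w$, the usual gradings are
\begin{equation}\label{eq:gradings}
i=h+w/2,\qquad j=\delta+i+w .
\end{equation}
So with the gradings $h$ and $\delta$ we have invariants of unoriented links with
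the blackboard framing. Adding a positive curl lowers $h$ by $1/2$ and $\delta$
by $1$. Adding a split crossingless circle $O$ tensors everything with $A$.

We use two standard facts, due to Lee \cite{L} and Rasmussen \cite{Ra}. For
$\mathbf{Z}/2$ coefficients see \cite{T}, \cite[\S2]{LS} and \cite[\S5]{SSS}.
\begin{itemize}
\item[(a)] $\BN(L)$ has a basis $\{e_o\}$ indexed by the orientations $o$ of $L$,
and $e_o$ has $i=0$ with respect to $o$. The basis is compatible with split
unions. For $O$ it is $\{x,\,1+x\}$.
\item[(b)] An oriented cobordism $\Sigma$ from $L$ to $L'$ without closed
components induces a map $\BN(L)\to\BN(L')$ which takes classes with $j\geq p$ to
classes with $j\geq p+\chi(\Sigma)$. It sends $e_o$ to the sum, over the
orientations of $\Sigma$ that extend $o$, of the corresponding basis elements of
$\BN(L')$. For a saddle between diagrams it is the usual edge map of the cube.
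\end{itemize}

\subsection{The lowest homological degree}

\begin{lemma}\label{lem:cube}
Mark $\ell$ of the crossings of a diagram $D$, and let $D_v$,
$v\in\{0,1\}^\ell$, be the diagrams obtained by resolving them. Suppose that
$\Kh^h(D_v)=0$ whenever $v\neq0$ and $h<h_0$. Then for $h\leq h_0$, the group
$\Kh^{h-\ell/2,\delta}(D)$ is isomorphic to the common kernel of the $\ell$ saddle
maps on $\Kh^{h,\delta}(D_0)$.
\end{lemma}

\begin{proof}
Filter the Khovanov complex by $|v|$. The first page of the spectral sequence is
$E_1^{p,h}=\bigoplus_{|v|=p}\Kh^h(D_v)$, in total degree $p+h-\ell/2$, and its
differential consists of the saddle maps. For $h\le h_0$, the only nonzero term of
total degree $h-\ell/2$ is $E_1^{0,h}$. No differential enters it. The $k$th
differential out of it lands in a subquotient of $E_1^{k,h-k+1}$, which is zero
for $k\geq2$.
\end{proof}

For a framed knot $J$, let $J_N$ be the framed link formed by $N$ parallel copies
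of $J$ on its framing annulus. We draw it as a blackboard cable. Let $J^{+r}$ be
$J$ with its framing increased by $r$. The saddle between the strands $k$ and
$k+1$ gives a map $s_k$ from the homology of $J_N$ to that of $J_{N-2}\sqcup O$.
On $\Kh$ it preserves $h$ and lowers $\delta$ by one. Let $\e\in\{0,1\}$ be the
parity of $N$, and let
\[
\Ker(J_N)\subset\Kh^{\e/2}(J_N)
\]
be the common kernel of $s_1,\dots,s_{N-1}$. For $N\leq1$ this is the whole group.

\begin{lemma}\label{lem:twist}
Fix $J$, $r\geq1$ and $\e$. Suppose that $\Kh^h(J^{+r}_N)=0$ for all $N$ of parity
$\e$ and all $h<(\e-rN^2)/2$. Then for all such $N$ we have $\Kh^h(J_N)=0$ when
$h<\e/2$, and
\[
\Ker^{\delta}(J_N)\cong\Kh^{(\e-rN^2)/2,\ \delta-rN}(J^{+r}_N).
\]
\end{lemma}

\begin{proof}
We use induction on $N$. Insert $r$ positive full twists into $J_N$, as a positive
braid with $rN(N-1)$ crossings. Call the result $D$, and mark these crossings. Then
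$D_0=J_N$, and the saddle maps out of $D_0$ are $s_1,\dots,s_{N-1}$, with
repetitions.

If $v\neq0$, then $D_v$ is a system of disjoint curves on the framing annulus of
$J$, and it has a turnback. So it is framed isotopic to a split union of $J_M$ and
copies of $O$, where $M<N$ and $M\equiv N \pmod 2$. By induction,
Lemma~\ref{lem:cube} applies with $h_0=\e/2$.

Adding $r$ positive curls to each component turns $D$ into $J_N^{+r}$. Hence for
$h\leq\e/2$, the common kernel of the $s_k$ on $\Kh^{h,\delta}(J_N)$ is isomorphic
to $\Kh^{h-rN^2/2,\,\delta-rN}(J_N^{+r})$. For $h=\e/2$ this is the stated formula.
For $h<\e/2$ both this group and the targets of the $s_k$ vanish, so
$\Kh^h(J_N)=0$.
\end{proof}

We apply this to the $(-1)$-framed knots $U$ and $K$ of
Remark~\ref{rem:facts}(4).

\begin{lemma}\label{lem:UK}
$(1)$ $\Kh^h(U_N)=0$ for $h<\e/2$, and $\Ker(U_N)=0$ for $N\geq2$. The group
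$\Kh^{\e/2}(U_N)$ is supported in $\delta\geq0$.\\
$(2)$ Let $N$ be odd. Then $\Kh^h(K_N)=0$ for $h<1/2$, and $\Ker(K_N)$ is supported
in $\delta\geq 2N$.
\end{lemma}

\begin{proof}
(1) The link $U_N^{+1}$ is a $0$-framed unlink, so its homology lies in $h=0$.
Lemma~\ref{lem:twist} with $r=1$ gives the first two claims. The last claim holds
for $N=0$, and for $N=1$, where $\delta\in\{0,2\}$. For $N\geq2$, a nonzero class
of degree $\delta$ has a nonzero image under some $s_k$. This image lies in
$\Kh^{\e/2}(U_{N-2})\otimes A$, so $\delta-1\geq-1$ by induction.

(2) Let $r$ and $g$ be as in Remark~\ref{rem:facts}(1). The front of $b$, drawn on
the annulus of $U$, has writhe $r-1$. So its blackboard $N$-cable is a diagram of
$K_N^{+r}$. Mark the $rN^2$ crossings that come from the front. Each resolution of
them is a system of disjoint curves on the annulus of $U$, hence a split union of
some $U_M$, with $M$ odd, and copies of $O$. Because the crossings of the front are
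positive, the $0$-resolution is the $N$-cable of its oriented resolution. By (1)
and Lemma~\ref{lem:cube}, for $h\leq 1/2$ there is a $\delta$-preserving injection
\[
\Kh^{h-rN^2/2}(K_N^{+r})\hookrightarrow\Kh^h(U_{(2n+1)N})\otimes A^{\otimes gN}.
\]
The right side is zero for $h<1/2$, and is supported in $\delta\geq-gN$ for
$h=1/2$. So Lemma~\ref{lem:twist} applies, and $\Ker(K_N)$ is supported in
$\delta\geq(r-g)N\geq2N$.
\end{proof}

\subsection{Excluding spheres}

Orient $U$ and $K$. The \emph{weight} of an orientation of $U_N$ or $K_N$ is the
number of strands running forwards minus the number running backwards. An
orientation of weight $q$ has writhe $-q^2$, so its basis element lies in
$h=q^2/2$. Define nonzero classes in $\BN^{\e/2}$ by
\[
z(U_N)=\sum_{|\mathrm{weight}(o)|\leq1}e_o,\qquad
z(K_N)=\sum_{\mathrm{weight}(o)=1}e_o\quad(N\text{ odd}).
\]

\begin{lemma}\label{lem:z}
For $J=U$ and for $J=K$, we have $\delta(z(J_N))\geq N+\e$.
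\end{lemma}

\begin{proof}
The claim is clear for $U_0$. It holds for $U_1$, because $x+(1+x)=1$ and a
negative curl raises $\delta$ by one. We treat the remaining cases by induction
on $N$.

By (b), $s_k$ kills $e_o$ if the strands $k$ and $k+1$ are parallel in $o$. The
other orientations of $J_N$ correspond bijectively to the orientations of
$J_{N-2}\sqcup O$, with the same weight on $J_{N-2}$. Summing over the two
orientations of $O$ gives
\begin{equation}\label{eq:saddle}
s_k\,z(J_N)=z(J_{N-2})\otimes1 .
\end{equation}

By Lemma~\ref{lem:UK}, neither $J_N$ nor $J_{N-2}\sqcup O$ has Khovanov homology
below $h=\e/2$. So in their spectral sequences from $\Kh$ to $\BN$, no differential
enters degree $\e/2$. Consequently a class in $\BN^{\e/2}$ with $\delta\geq p$ has a
well-defined \emph{leading term} in $\Kh^{\e/2,p}$, given by the degree $p$ part of
any representative supported in $\delta\geq p$. The leading term vanishes exactly
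when the class has $\delta>p$. Saddle maps take leading terms to leading terms,
with $p$ replaced by $p-1$.

Suppose that $p=\delta(z(J_N))<N+\e$, and let $\bar z\neq0$ be the leading term. By
induction, the right side of \eqref{eq:saddle} has $\delta\geq N+\e-1>p-1$. So
$s_k\bar z=0$ for all $k$, that is, $\bar z\in\Ker(J_N)$. (For $N=1$ this is
automatic.) If $J=U$, this contradicts Lemma~\ref{lem:UK}(1). If $J=K$, then
Lemma~\ref{lem:UK}(2) gives $p\geq2N\geq N+1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:sphere}$]
The manifold is $B^4$ with $2$-handles attached along the split union of $K$ and
$t$ copies of $U$. Since $[S]^2\geq -2$, every handle has coefficient $0$ or $\pm1$
in $[S]$. Suppose that the coefficient of $K$ is nonzero.

Make $S$ transverse to the cocores, and remove thin neighborhoods of the cocores.
This leaves a $4$-ball containing a connected planar surface, bounded by a split
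link
\[
L=K_{N_0}\sqcup U_{N_1}\sqcup\dots\sqcup U_{N_t}.
\]
Let $N=\sum N_k$, and let $\e_k$ be the parity of $N_k$. Orient the surface so that
the induced orientation $o$ of $L$ has weight $1$ on $K_{N_0}$. Its other weights
are $0$ or $\pm1$, so its writhe is $-\sum\e_k$. By Lemma~\ref{lem:z} and
\eqref{eq:gradings}, the class
\[
z=z(K_{N_0})\otimes z(U_{N_1})\otimes\dots\otimes z(U_{N_t})
\]
has $i=0$ and $j\geq N$. It contains the term $e_o$. It does not contain the term
for the opposite orientation, which has weight $-1$ on $K_{N_0}$.

Removing a small ball centered on the surface gives a connected cobordism from $L$
to $O$, of Euler characteristic $1-N$. By (b), it sends $z$ to a single basis
element, $x$ or $1+x$, and this image has $j\geq N+(1-N)=1$. But $x$ and $1+x$ both
have filtration degree $j=-1$. This contradiction proves the proposition, and with
it Theorem~\ref{th:main}.
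\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}
Section~\ref{sec:cables} uses little about the knot $b$. It applies to any knot
diagram in the annulus with winding number one, with $r$ crossings that are all
positive, and with at most $r-2$ inessential Seifert circles. For example, tie a
nontrivial positive knot into the core of the annulus. Then $r-g$ is twice its
genus, and we recover the result of \cite{RW,N2} quoted in the introduction.
\end{remark}

\begin{remark}
Positivity enters in Lemma~\ref{lem:UK}(2), where the number of twists that lead to
the blackboard framing has to equal the number of crossings. The argument therefore
does not give the adjunction inequality for arbitrary Stein handlebodies.
\end{remark}

\end{document}
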